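\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{}
\renewcommand{\theassumption}{A\arabic{assumption}}
\newtheorem{remark}{Comment}[section]

\newcommand{\E}{\mathrm{E}}
\newcommand{\ED}{\mathrm{E}_D}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\En}{\mathbb{E}_n}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Lip}{\mathrm{L}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title[A short proof for set identified functions]{A short proof of the limit theory for best linear approximations to set identified functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

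\begin{abstract}
This paper gives a short proof of the Gaussian approximation theorem of
Chandrasekhar, Chernozhukov, Molinari and Schrimpf (2012). The theorem concerns
the support function of the set of best linear approximations to a function
lying between two estimated bounds. We show that weighted sums of the
first-stage scores are asymptotically equicontinuous whenever the weights
depend only on the design and are Lipschitz in the index. The error in the
estimated weights then has to be checked only at a fixed index, and the
Gaussian approximation follows from the finite-dimensional central limit
theorem. One argument covers both a fixed and a growing number of series terms,
under weaker growth restrictions. The bootstrap expansion follows by applying
the theorem to reweighted data.

\smallskip\noindent JEL Classification Codes: C13, C14.\\
AMS Classification Codes: 62G08, 62G09, 60F17.
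\end{abstract}

\keywords{Set identified function; support function; series estimator;
asymptotic equicontinuity; Bayesian bootstrap.}
\maketitle

\section{Introduction}

This paper simplifies the limit theory for best linear approximations to set
identified functions. Suppose that a function of regressors $x$ and an index
$\alpha$ lies between bounds $\theta_0(x,\alpha)$ and $\theta_1(x,\alpha)$. The
coefficients of its possible best linear approximations form a convex set.
Chandrasekhar, Chernozhukov, Molinari and Schrimpf (2012), henceforth CCMS,
estimate the support function of this set by plugging in estimates of the bounds
based on $k$ series terms. Their Theorem 1 says that the normalized estimation
error is uniformly close to a Gaussian process, whose law may change with $k$.

The difficulty lies in the first stage. The first-stage scores enter through a
$k$-vector of estimated weights, and $k$ may grow with the sample size $n$. The
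entropy bounds of CCMS lose a factor $\log n$. They therefore derive a uniform
rate for the estimated weights, control oscillations at a shrinking scale, and
apply Yurinskii's coupling on a growing grid. The argument rests on ten lemmas
and treats fixed and growing $k$ separately.

We show that the logarithm is lost only at scales too small to matter. The
resulting Lemma~\ref{lem:equi} gives ordinary asymptotic equicontinuity, even
for weights computed from the regressors. It does two jobs. Applied to the error
in the estimated weights, it turns a pointwise Chebyshev bound into a uniform
one, so no rate is needed. Applied to the population weights, it reduces the
Gaussian approximation to the central limit theorem on a fixed finite grid. We
also write the estimator in terms of the Lipschitz functions $\max(u,0)$ and
$\min(u,0)$. This removes all entropy calculations for indicators and for the
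bounds.

We prove every conclusion of the theorem. Two hypotheses that CCMS use in their
proof are missing from their list of conditions: a square integrable envelope
when $k$ is fixed, and a lower bound on the variance, which is needed only for
the claim of non-degeneracy. The theorem is false without them, so we make them
explicit. Section~\ref{sec:discussion} compares the conditions in detail.

\medskip\noindent\textbf{Related Literature.}
The support function approach to this problem is due to Beresteanu and Molinari
(2008) and Bontemps, Magnac and Maurin (2012), who treat observed bounds. The
closest work is CCMS, later revised as Chandrasekhar et al.\ (2019); our numbered
references are to the 2012 version. We take from it the influence function, the
outline of the decomposition, the device of conditioning on the design, and the
use of subsequences. Kaido (2017) and Semenova (2023) obtain Gaussian limits for
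other support function estimators with a nonparametric first stage, the latter
by orthogonal moments and cross-fitting. For series quantile regression,
Belloni, Chernozhukov, Chetverikov and Fern\'andez-Val (2019) develop strong
approximations, and Chao, Volgushev and Cheng (2017) prove asymptotic
equicontinuity along a nonrandom direction.

Our tools are known. Comparing empirical and population $L_2$ distances before
chaining goes back to Le Cam's square root trick; see Gin\'e and Zinn (1984). We
make the comparison by the offset symmetrization used in Liang, Rakhlin and
Sridharan (2015). The passage from pointwise to uniform convergence is as in
Newey (1991), and the coupling through a finite grid follows Dudley and Philipp
(1983). The contribution here is Lemma~\ref{lem:equi} and the reduction of the
theorem to it.

\medskip\noindent\textbf{Structure of the Paper.}
Section~\ref{sec:framework} defines the estimator and Section~\ref{sec:examples}
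recalls two examples. Section~\ref{sec:inference} states the conditions and
results, and Section~\ref{sec:conclusion} concludes. The Appendix contains the
notation, the proofs, and the statements of the standard results we use.

\section{The General Framework}\label{sec:framework}

The observations are i.i.d. Each contains a \emph{design} variable $D_i$. The
regressors $x_i\in\R^d$, the instruments $z_i\in\R^d$, the series terms
$p_i\in\R^k$ and the bounds $\theta_{i\ell}(\alpha)$, $\ell=0,1$, are functions
of $D_i$. Here $k=k_n$, and $\alpha$ ranges over a compact subset $\A$ of a
Euclidean space. In CCMS, $D_i=(x_i,z_i)$, $p_i=p_k(x_i)$ and
$\theta_{i\ell}(\alpha)=\theta_\ell(x_i,\alpha)$. We drop the subscript $i$ inside
the expectation $\E$, the sample mean $\En$, and $\Gn=\sqrt n(\En-\E)$.

Let $T=\mathcal S^{d-1}\times\A$, where $\mathcal S^{d-1}$ is the unit sphere.
For $t=(q,\alpha)\in T$ put
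\[
\Sigma=(\E[xz'])^{-1},\qquad \hat\Sigma=(\En[xz'])^{-1},\qquad
\mu=\Sigma'q,\qquad \hat\mu=\hat\Sigma'q ,
\]
with $\hat\Sigma=\Sigma$ if $\En[xz']$ is singular. Let $\psi_1(u)=\max(u,0)$ and
$\psi_0(u)=\min(u,0)$. For $\nu\in\R^d$ define
\begin{align*}
w(\nu,\alpha)&=\theta_1(\alpha)1\{\nu'z>0\}+\theta_0(\alpha)1\{\nu'z\le0\},\\
g(\nu,\alpha)&=\nu'z\,w(\nu,\alpha)=\sum_{\ell=0,1}\psi_\ell(\nu'z)\theta_\ell(\alpha).
\end{align*}
Given estimates $\hat\theta_{i\ell}(\alpha)$ of the bounds, the support function,
its estimator, and the support function process are
\[
\sigma(t)=\E[g(\mu,\alpha)],\qquad
\hat\sigma(t)=\sum_\ell\En[\psi_\ell(\hat\mu'z)\hat\theta_\ell(\alpha)],\qquad
S_n=\sqrt n(\hat\sigma-\sigma).
\]

For the Bayesian bootstrap, let $e_1,\dots,e_n$ be independent standard
exponential variables, independent of the data, with mean $\bar e$. The draw
$\tilde\sigma$ is computed like $\hat\sigma$, with bootstrap estimates
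$\tilde\theta_{i\ell}$ of the bounds and with weights $e_i/\bar e$ in every sample
mean, including the one in $\hat\Sigma$. Put
$\tilde S_n=\sqrt n(\tilde\sigma-\hat\sigma)$.

\section{Motivating Examples}\label{sec:examples}

Suppose that an outcome is observed only to lie in $[y_0,y_1]$, and let $z=x$. In
mean regression, $\A$ is a point and $\theta_\ell=\E[y_\ell\mid x]$. The series
estimator has score $\varphi_\ell=y_\ell-\theta_\ell$ and Jacobian
$J_\ell=\E[pp']$. In quantile regression, $\theta_\ell(\alpha)$ is the conditional
$\alpha$-quantile of $y_\ell$. The score is
$\varphi_\ell(\alpha)=\alpha-1\{y_\ell\le\theta_\ell(\alpha)\}$, and the Jacobian
weights $pp'$ by the conditional density at that quantile. This score jumps as
$\alpha$ varies, which is why the conditions below ask for continuity only in
mean square.

\section{Estimation and Inference}\label{sec:inference}

\subsection{Regularity Conditions}

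The constants $C<\infty$ and $m,\gamma\in(0,1]$ do not depend on $n$. Each
condition holds for $\ell=0,1$, all $q\in\mathcal S^{d-1}$, and all
$\alpha,\tilde\alpha\in\A$.

\begin{assumption}[Covariates and Bounds]\label{A1}
The matrix $\E[xz']$ is invertible, and
$\P(z\ne0,\ |q'\Sigma z|\le\delta\|z\|)\le C\delta^m$ for all $\delta>0$. The sixth
moments of $\|x\|$, $\|z\|$ and $\theta_\ell(\alpha)$ are at most $C$. Moreover
$|\theta_\ell(\alpha)-\theta_\ell(\tilde\alpha)|\le L\|\alpha-\tilde\alpha\|^\gamma$,
where $\E L^4\le C$.
\end{assumption}

\begin{assumption}[Linearization]\label{A2}
There are scores $\varphi_{i\ell}(\alpha)$, which are functions of the $i$th
observation, and nonrandom $k\times k$ matrices $J_\ell(\alpha)$ such that
\[
\sqrt n\big(\hat\theta_{i\ell}(\alpha)-\theta_{i\ell}(\alpha)\big)
=p_i'J_\ell^{-1}(\alpha)\Gn[p\,\varphi_\ell(\alpha)]+R_{i\ell}(\alpha),
\]
where $\sup_\alpha\En[\|z\||R_\ell(\alpha)|]\to_\P0$. Moreover
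$\|J_\ell^{-1}(\alpha)\|\le C$ and
$\|J_\ell(\alpha)-J_\ell(\tilde\alpha)\|\le C\|\alpha-\tilde\alpha\|$.
\end{assumption}

\begin{assumption}[Scores]\label{A3}
We have $\E[\varphi_\ell(\alpha)\mid D]=0$, $\E[\varphi_\ell(\alpha)^4\mid D]\le C$, and
\[
\E[(\varphi_\ell(\alpha)-\varphi_\ell(\tilde\alpha))^2\mid D]\le C\|\alpha-\tilde\alpha\|^{2\gamma}.
\]
The class of scores has an envelope $F$. For every finitely supported probability
measure $Q$ and every $\epsilon>0$, it is covered by at most $(2+1/\epsilon)^C$
closed balls of radius $\epsilon\|F\|_{Q,2}$ in $L_2(Q)$.
\end{assumption}

\begin{assumption}[Growth]\label{A4}
We have $\|\E[pp']\|\le C$, and there are numbers $\zeta_n\ge0$ with
\[
\E\big[\|p\|^41\{\|p\|>\zeta_n\}\big]\le C,\qquad \zeta_n^2\log(2k)/n\to0 .
\]
The variable $H=\|p\|F$ has a finite second moment for each $n$, and
\[
\log(2+\E H^2)\,\max_{i\le n}H_i/\sqrt n\to_\P0 .
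\]
\end{assumption}

The next condition is used only for non-degeneracy, and the last only for the
bootstrap.

\begin{assumption}[Non-degeneracy]\label{A5}
Let $B_1=\E[zp'1\{\mu'z>0\}]$ and $B_0=\E[zp'1\{\mu'z\le0\}]$. The singular values of
$\var\big((\varphi_0(\alpha),\varphi_1(\alpha))'\mid D\big)$, $\E[pp']$,
$J_\ell^{-1}(\alpha)$ and $B_0B_0'+B_1B_1'$ are at least $1/C$.
\end{assumption}

\begin{assumption}[Bootstrap]\label{A6}
The estimates $\tilde\theta_{i\ell}$ satisfy the expansion in \ref{A2} with
$\Gn[e\,p\,\varphi_\ell(\alpha)]$ in place of $\Gn[p\,\varphi_\ell(\alpha)]$, and their
remainder obeys $\sup_\alpha\En[e\|z\||\tilde R_\ell(\alpha)|]\to_\P0$. Condition
\ref{A4} holds with $ep$ in place of $p$.
\end{assumption}

\subsubsection{Discussion and verification of conditions}\label{sec:discussion}

Write C1--C5 for the five conditions of CCMS. Conditions \ref{A1}--\ref{A3} and the
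expansion in \ref{A6} are contained in C1--C3 and C5. To see this, take
$\gamma=\min(1,\gamma_\theta,\gamma_\varphi/2)$ in their notation, and apply the
Cauchy--Schwarz inequality to their bounds on the $L_2(\Pn)$ norm of the remainder
and on the fourth moment of the score increments.

It remains to verify \ref{A4}. Condition C5 gives $\E F^2<\infty$, and C3, as
printed, bounds $\E\|pp'\|^2=\E\|p\|^4$. When $k\to\infty$, C4 requires
$\|p\|\le\xi_k$, $\xi_k^2\log^2n/n\to0$, and
\[
\log^2n\,\Big(n^{-m/4}+\sqrt{k\log n/n}\,\big(\max_i\|z_i\|\wedge\xi_k\big)\Big)\max_iF_i^2\to_\P0 .
\]

\smallskip\emph{(a) Growing $k$.} Take $\zeta_n=0$. We have
$\max_i\|p_i\|=O_\P(n^{1/4})$, $\max_iF_i=o_\P(n^{1/8})$ and $\E H^2=O(n)$, so
\ref{A4} holds. It also holds for $ep$, because $\max_ie_i=O_\P(\log n)$.

\smallskip\emph{(b) Fixed $k$.} Take $\zeta_n=0$. Then \ref{A4}, for $p$ and for $ep$,
follows from $\E H^2<\infty$. CCMS use this square integrability in Step 2 of the
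proof of their Lemma 1. It is automatic if $p$ is bounded, and
Comment~\ref{com:examples} shows that it cannot be omitted.

\smallskip\emph{(c) Orthonormal series.} A uniform bound on $\E\|p\|^4$ excludes
orthonormal series of growing length, which CCMS mean to allow. We therefore also
cover the case in which only $\|\E[pp']\|$ is bounded, with $\|p\|\le\xi_k$ and
$k\le n$. Taking $\zeta_n=\xi_k$, we see that \ref{A4} holds if
\begin{equation}\label{eq:rate}
\xi_k\,(1+\max_iF_i)\log n/\sqrt n\to_\P0 .
\end{equation}
With $\log^2n$ in \eqref{eq:rate}, it also holds for $ep$, taking
$\zeta_n=3\xi_k\log n$. Both rates are weaker than the rate
$\xi_k\max_iF_i^2\log^3n/\sqrt n\to_\P0$ on which the proof of Lemma 5 of CCMS
relies. For nonzero scores, C4 itself implies \eqref{eq:rate} if $F$ is bounded or
if $1\le\xi_k\lesssim\sqrt k$. Comment~\ref{com:examples} shows that C4 alone is not
enough in general once the bound on $\E\|p\|^4$ is dropped.

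\smallskip Finally, non-degeneracy cannot follow from C1--C5, since those conditions
allow $\theta_\ell=\varphi_\ell=0$ and hence $S_n=0$. CCMS assume it in their proof and
give a sufficient condition in part 3 of their Lemma 6. Condition \ref{A5} is that
condition, with a bound on the $d\times d$ matrix $B_0B_0'+B_1B_1'$ replacing separate
bounds on the two Gram matrices.

\subsection{Theoretical Results}

Put $a_\ell(t)'=\E[\psi_\ell(\mu'z)p']J_\ell^{-1}(\alpha)$ and
$b(t)=\E[z\,w(\mu,\alpha)]$. The influence function of CCMS is
\begin{equation}\label{eq:h}
h_k(t)=\sum_\ell a_\ell(t)'p\,\varphi_\ell(\alpha)+g(\mu,\alpha)-\mu'xz'\Sigma\,b(t).
\end{equation}
It is centered, since the three terms have means $0$, $\mu'b(t)$ and $-\mu'b(t)$. Let
$\Omega_k(s,t)=\E[h_k(s)h_k(t)]$, $\rho_2(s,t)=\|h_k(s)-h_k(t)\|_{\P,2}$, and
$c=\min(\gamma,m/2)$.

\begin{theorem}[Gaussian Approximation; Theorem 1 of CCMS]\label{thm:main}
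Assume \ref{A1}--\ref{A4}.
\begin{enumerate}
\item[(i)] $S_n=\Gn[h_k]+o_\P(1)$ in $\ell^\infty(T)$.
\item[(ii)] On an enlarged probability space there are tight centered Gaussian
processes $\G[h_k]$, with continuous paths and covariance $\Omega_k$, such that
$S_n=\G[h_k]+o_\P(1)$ in $\ell^\infty(T)$. Moreover
\[
\sup_{\phi\in BL_1}\big|\E\phi(S_n)-\E\phi(\G[h_k])\big|\to0 .
\]
\item[(iii)] Uniformly in $k$, we have $\rho_2(s,t)\lesssim\|s-t\|^c$, the function
$\Omega_k$ is $c$-H\"older on $T\times T$, and $\G[h_k]$ is stochastically
equicontinuous for $\rho_2$. Every subsequence of $\G[h_k]$ has a further subsequence
that converges weakly to a tight centered Gaussian process.
\item[(iv)] Under \ref{A5}, $\inf_{k,t}\Omega_k(t,t)>0$, and the same lower bound holds
for the variance of every limit in (iii).
\end{enumerate}
\end{theorem}

The whole sequence $\G[h_k]$ need not converge. For instance, the conditions allow
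$J_\ell$ to be doubled whenever $k$ is odd.

The next two results are not needed for Theorem~\ref{thm:main}. They recover the
bootstrap theorem of CCMS and its use for inference. Let $\P^e$ and $\E^e$ denote
probability and expectation given the data.

\begin{theorem}[Bootstrap Approximation; Theorem 3 of CCMS]\label{thm:boot}
Assume \ref{A1}--\ref{A4} and \ref{A6}. One can choose $\G[h_k]$ in
Theorem~\ref{thm:main} together with an independent copy $\widetilde\G[h_k]$ so that
\[
\tilde S_n=\Gn[(e-1)h_k]+o_\P(1)=\widetilde\G[h_k]+o_\P(1)\quad\text{in }\ell^\infty(T).
\]
The remainders are also $o_{\P^e}(1)$ in probability, and
\[
\sup_{\phi\in BL_1}\big|\E^e\phi(\tilde S_n)-\E\phi(\G[h_k])\big|\to_\P0 .
\]
\end{theorem}

\begin{corollary}[Inference]\label{cor}
Assume \ref{A1}--\ref{A6}. Let $f:\ell^\infty(T)\to\R$ be continuous. Suppose that $f(Z)$
has a continuous distribution function whenever $Z$ is a tight centered Gaussian
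process with $\inf_t\var Z(t)>0$. Then the distribution functions of $f(S_n)$, of
$f(\G[h_k])$, and of $f(\tilde S_n)$ under $\P^e$ differ uniformly by $o_\P(1)$. If
$0<\tau<1$ and $\hat c_n$ is within $o_\P(1)$ of the $(1-\tau)$-quantile of either of the
last two, then $\P\{f(S_n)\le\hat c_n\}\to1-\tau$.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

A growing number of series terms does not destroy the asymptotic equicontinuity of the
support function process. Once this is known, the limit theory follows the pattern of
a parametric two-step problem. Apart from the first-stage expansion, which we assume as
CCMS do, the growth of $k$ is limited only by the requirement that no single observation
be too influential.

\appendix

\section{Notation}

The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_\infty$ is the norm
of $\ell^\infty(T)$. The class $BL_1$ consists of the $1$-Lipschitz maps from
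$\ell^\infty(T)$ to $[0,1]$, and $\Pn$ is the empirical measure. The sign $\lesssim$ hides a
constant that does not depend on $n$. The $\varepsilon_i$ are independent random signs,
independent of everything else. For functions $Y$ and $a$ on $T$,
\[
\omega(Y,\delta)=\sup_{\|s-t\|\le\delta}|Y(s)-Y(t)|,\qquad
\|a\|_\Lip=\sup_t\|a(t)\|+\sup_{s\ne t}\frac{\|a(s)-a(t)\|}{\|s-t\|}.
\]
A sequence $Y_n$ is \emph{asymptotically equicontinuous} if
$\lim_{\delta\to0}\limsup_n\P\{\omega(Y_n,\delta)>\epsilon\}=0$ for every $\epsilon>0$. The
function $I(\delta)=\int_0^\delta\sqrt{\log(2+1/r)}\,dr$ is increasing and concave, and
$I(0+)=0$. We adopt the usual convention that processes are separable, so that suprema
are measurable, and that conditional distributions exist.

\section{Proof of the Results}

The two lemmas are proved in Section~\ref{sec:lemmas}. The standard results (F1)--(F5) are
stated in Section~\ref{sec:facts}.

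\subsection{Proof of Theorem \ref{thm:main}}

\step{Step 1.} (Moments of the series terms.) We claim that
\begin{equation}\label{eq:mom}
\|\En[pp']\|=O_\P(1),\qquad \E[\|z\|^2\|p\|^2]=o(n),\qquad
\sup_{\|a\|\le1}\E|a'p|^3=o(\sqrt n).
\end{equation}
By \ref{A4} and H\"older's inequality, the event $\{\|p\|>\zeta_n\}$ contributes a bounded
amount to $\E\|\En[pp']\|$ and to the other two quantities. Its complement contributes at
most $2C+\zeta_n^2\log k/n$ to the first, by (F3), and at most $\zeta_n^2\E\|z\|^2$ and
$C\zeta_n$ to the others. This proves \eqref{eq:mom}.

\step{Step 2.} (Decomposition.) Put
$\hat a_\ell(t)'=\En[\psi_\ell(\hat\mu'z)p']J_\ell^{-1}(\alpha)$ and
$\bar g(\nu,\alpha)=\E[g(\nu,\alpha)]$. Substituting \ref{A2} into $\hat\sigma$ gives
\begin{equation}\label{eq:dec}
\begin{split}
S_n(t)={}&\sum_\ell\hat a_\ell(t)'\Gn[p\,\varphi_\ell(\alpha)]
+\Gn[g(\nu,\alpha)]\big|_{\nu=\hat\mu}\\
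&+\sqrt n\big(\bar g(\hat\mu,\alpha)-\bar g(\mu,\alpha)\big)
+\sum_\ell\En[\psi_\ell(\hat\mu'z)R_\ell(\alpha)].
\end{split}
\end{equation}
The central limit theorem and the delta method give
\begin{equation}\label{eq:Sigma}
\sqrt n(\hat\Sigma-\Sigma)=-\Sigma\,\Gn[xz']\,\Sigma+o_\P(1)=O_\P(1).
\end{equation}
Hence the last term of \eqref{eq:dec} is uniformly $o_\P(1)$, by \ref{A2}. We match the other
three terms with those of \eqref{eq:h}.

\step{Step 3.} (First stage.) For a probability measure $Q$ and a scalar function $f$, the
Cauchy--Schwarz inequality gives $\|Q[fp]\|\le\|Q[pp']\|^{1/2}\|f\|_{Q,2}$. Since $\psi_\ell$ is
$1$-Lipschitz, the maps
\[
\nu\mapsto\E[\psi_\ell(\nu'z)p]\qquad\text{and}\qquad\nu\mapsto\En[\psi_\ell(\nu'z)p]
\]
have Lipschitz constants $O(1)$ and $O_\P(1)$. Both vanish at zero, and $J_\ell^{-1}$ is bounded
and Lipschitz by \ref{A2}. Thus $\|a_\ell\|_\Lip=O(1)$ and $\|\hat a_\ell\|_\Lip=O_\P(1)$. As
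$\hat a_\ell$ depends only on the design, Lemma~\ref{lem:equi} shows that
\[
V_n(t)=\big(\hat a_\ell(t)-a_\ell(t)\big)'\Gn[p\,\varphi_\ell(\alpha)]
\]
is asymptotically equicontinuous.

Now fix $t$. By the Lipschitz bound and Chebyshev's inequality with \eqref{eq:mom},
\[
\|\hat a_\ell(t)-a_\ell(t)\|\lesssim O_\P(1)\|\hat\mu-\mu\|
+\big\|(\En-\E)[\psi_\ell(\mu'z)p]\big\|=o_\P(1).
\]
Given the design, the scores are independent and centered. The conditional second moment of
$V_n(t)$ is therefore $\lesssim\|\En[pp']\|\,\|\hat a_\ell(t)-a_\ell(t)\|^2=o_\P(1)$. So
$V_n(t)\to_\P0$ for each $t$. Bounding $\|V_n\|_\infty$ by its maximum over a finite
$\delta$-net plus $\omega(V_n,\delta)$ gives $\|V_n\|_\infty\to_\P0$.

\step{Step 4.} (Second stage.) Let $M=\|z\|(L+\max_\ell\sup_\alpha|\theta_\ell(\alpha)|)$. By
\ref{A1}, $\E M^2<\infty$. On the set $\{\|\nu\|\le\|\Sigma\|+1\}\times\A$ we have
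\begin{equation}\label{eq:g}
|g(\nu,\alpha)-g(\tilde\nu,\tilde\alpha)|\lesssim M\,\|(\nu,\alpha)-(\tilde\nu,\tilde\alpha)\|^\gamma .
\end{equation}
By (F1), and (F2) applied given the data,
$\E\,\omega(\Gn[g],\delta)\lesssim\|M\|_{\P,2}\,I(\delta^\gamma)$ on this set. Since
$\sup_q\|\hat\mu-\mu\|\to_\P0$, the second term of \eqref{eq:dec} is
$\Gn[g(\mu,\alpha)]+o_\P(1)$ uniformly in $t$.

If $w(\nu,\alpha)\ne w(\mu,\alpha)$, then zero lies between $\nu'z$ and $\mu'z$, so both are at
most $\|\nu-\mu\|\|z\|$ in absolute value. By \ref{A1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:margin}
\E\big[\|z\|\,|w(\nu,\alpha)-w(\mu,\alpha)|\big]\lesssim\|\nu-\mu\|^{m/2}.
\end{equation}
It follows that $b$ is bounded and $c$-H\"older on $T$, and that
\[
\big|\bar g(\nu,\alpha)-\bar g(\mu,\alpha)-(\nu-\mu)'b(t)\big|
=\big|\E[\nu'z\,(w(\nu,\alpha)-w(\mu,\alpha))]\big|\lesssim\|\nu-\mu\|^{1+m/2}.
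\]
Set $\nu=\hat\mu$ and use \eqref{eq:Sigma}. The third term of \eqref{eq:dec} is then
$-\mu'\Gn[xz']\Sigma\,b(t)+o_\P(1)$ uniformly in $t$. This proves (i).

\step{Step 5.} (Gaussian approximation.) We check the hypotheses of Lemma~\ref{lem:couple} for
each term of \eqref{eq:h}. The three empirical processes are asymptotically equicontinuous: the
first by Lemma~\ref{lem:equi}, the second by Step 4, and the third because $b$ is H\"older and
$\Gn[xz']=O_\P(1)$. Each term is bounded and $c$-H\"older as a map from $T$ to $L_2(\P)$. For the
first this follows from \ref{A3}, $\|a_\ell\|_\Lip\lesssim1$ and $\|\E[pp']\|\le C$; for the
second from \eqref{eq:g}; and for the third from the H\"older continuity of $b$. Finally,
\eqref{eq:mom}, \ref{A3} and the sixth moments in \ref{A1} give
\begin{equation}\label{eq:third}
\sup_t\E|h_k(t)|^3=o(\sqrt n).
\end{equation}

Lemma~\ref{lem:couple} and (i) now give the coupling in (ii). The $BL_1$ distance is at most
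$\E[\|S_n-\G[h_k]\|_\infty\wedge1]$, which tends to zero. The H\"older bound on $\Omega_k$ follows
from the bound on $\rho_2$ by the Cauchy--Schwarz inequality. The rest of (iii) is part of
Lemma~\ref{lem:couple}.

\step{Step 6.} (Non-degeneracy.) The last two terms of \eqref{eq:h} are functions of $D$, and
$a_\ell(t)'=\mu'B_\ell J_\ell^{-1}(\alpha)$. Using the four parts of \ref{A5} in order,
\[
\Omega_k(t,t)\ge\E\var(h_k(t)\mid D)\gtrsim\sum_\ell\E(a_\ell(t)'p)^2
\gtrsim\sum_\ell\|a_\ell(t)\|^2\gtrsim\sum_\ell\|B_\ell'\mu\|^2\gtrsim\|\mu\|^2\gtrsim1 .
\]
Variances converge along a weakly convergent sequence of centered normal variables, so the
limits obey the same bound. \qed

\subsection{Proof of Theorem \ref{thm:boot} and Corollary \ref{cor}}

\step{Step 1.} (Reweighted data.) Add $e_i$ to the design, keep $z_i$ and the scores, and replace
\[
(x_i,\ p_i,\ \theta_{i\ell},\ \hat\theta_{i\ell})\qquad\text{by}\qquad
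(e_ix_i,\ e_ip_i,\ e_i\theta_{i\ell},\ e_i\tilde\theta_{i\ell}).
\]
By \ref{A6}, the new data satisfy \ref{A1}--\ref{A4}. They have the same $\Sigma$, $\sigma$,
$a_\ell$ and $b$, so their influence function is $eh_k$. Their estimator is $\tilde\sigma$, because
$\psi_\ell$ is positively homogeneous and so $\bar e$ cancels. Theorem~\ref{thm:main} gives
$\sqrt n(\tilde\sigma-\sigma)=\Gn[eh_k]+o_\P(1)$. Hence $\tilde S_n=\tilde Y_n+o_\P(1)$, where
$\tilde Y_n=\Gn[(e-1)h_k]$ is asymptotically equicontinuous by Step 5 above.

Apply Lemma~\ref{lem:couple} to the pair $(h_k,(e-1)h_k)$, indexed by $T\times\{0,1\}$. Its two
components are uncorrelated and each has covariance $\Omega_k$. The two Gaussian processes are
therefore independent copies. By Markov's inequality, an $o_\P(1)$ term is $o_{\P^e}(1)$ in
probability.

\step{Step 2.} (Conditional laws.) Let $U\subset T$ be a finite $\delta$-net. For $s,t\in U$ and
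$V=h_k(s)h_k(t)$, \eqref{eq:third} gives $r_n:=n^{-1/2}\E|V|^{3/2}\to0$. Truncating $V$ at level
$n$ gives $\E|\En V-\E V|\le\sqrt{r_n}+2r_n\to0$. Also $n^{-1/2}\En|h_k(t)|^3\to_\P0$.

Every subsequence thus has a further one along which $\En V-\E V$ and $n^{-1/2}\En|h_k(t)|^3$ tend
to zero almost surely and $\Omega_k$ converges on $U\times U$. Along it, (F4) applies to
$\tilde Y_n|_U$ given the data. So the bounded Lipschitz distance $\beta_n$ between the
conditional law of $\tilde Y_n|_U$ and the law of $\G[h_k]|_U$ is $o_\P(1)$. The supremum in the
theorem is at most
\[
\E^e\big[\big(\|\tilde S_n-\tilde Y_n\|_\infty+\omega(\tilde Y_n,\delta)\big)\wedge1\big]
+\beta_n+\E\,\omega(\G[h_k],\delta).
\]
Take expectations, let $n\to\infty$, and then let $\delta\to0$. This proves
Theorem~\ref{thm:boot}.

\step{Step 3.} (Inference.) It suffices to work along a subsequence on which $\G[h_k]$ converges
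weakly to some $Z$ and the supremum in Theorem~\ref{thm:boot} tends to zero almost surely. By the
continuous mapping theorem, the three distribution functions converge to the distribution
function $\Psi$ of $f(Z)$. The convergence is uniform because $\Psi$ is continuous. Hence
$\Psi(\hat c_n)\to_\P1-\tau$, and $\Psi(f(S_n))$ is asymptotically uniform on $[0,1]$. The event
$\{f(S_n)\le\hat c_n\}$ lies between $\{\Psi(f(S_n))<\Psi(\hat c_n)\}$ and
$\{\Psi(f(S_n))\le\Psi(\hat c_n)\}$, and both have probability tending to $1-\tau$. \qed

\subsection{Main Lemmas for the Proof of Theorem \ref{thm:main}}\label{sec:lemmas}

\begin{lemma}[Equicontinuity with Design-Dependent Weights]\label{lem:equi}
Assume \ref{A3} and \ref{A4}. Let $a:T\to\R^k$ depend on $n$ and $D_1,\dots,D_n$ only, and let
$\|a\|_\Lip=O_\P(1)$. Then, for $\ell=0,1$, the process
$Y_n(t)=a(t)'\Gn[p\,\varphi_\ell(\alpha)]$ is asymptotically equicontinuous.
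\end{lemma}

\noindent\textbf{Proof.} We drop $\ell$ and write $\ED$ for expectation given $D_1,\dots,D_n$.

\step{Step 1.} (Normalization and truncation.) Divide $a$ by
$(1+\|a\|_\Lip)(1+\|\En[pp']\|)^{1/2}$. This factor depends only on the design and is $O_\P(1)$ by
\eqref{eq:mom}. We may therefore assume $\|a\|_\Lip\le1$ and $\|a\|_\Lip^2\|\En[pp']\|\le1$. Write
$Y_n=\sum_iy_i$, where $y_i(t)=n^{-1/2}a(t)'p_i\varphi_i(\alpha)$. Given the design, the $y_i$ are
independent and centered, and by \ref{A3}
\begin{equation}\label{eq:var}
\sum_i\ED\,y_i(t)^2\lesssim1,\qquad \sum_i\ED(y_i(s)-y_i(t))^2\lesssim\|s-t\|^{2\gamma}.
\end{equation}

Let $\lambda=\log(2+\E H^2)$. By \ref{A4} there is a sequence $\eta\in(0,1/2]$ with
$\eta\lambda\to0$ and $\P(\max_iH_i>\eta\sqrt n)\to0$. The latter is equivalent to
$n\P(H>\eta\sqrt n)\to0$. Put $u_i=y_i1\{H_i\le\eta\sqrt n\}$, so that $|u_i|\le\eta$. Then
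$Y_n=\sum_iu_i$ with probability tending to one. Since $\ED y_i=0$, the Cauchy--Schwarz inequality
and \eqref{eq:var} give
\[
\sup_t\Big|\sum_i\ED u_i(t)\Big|^2\lesssim\sum_i\ED1\{H_i>\eta\sqrt n\}=o_\P(1).
\]
So it suffices to treat $\bar Y_n=\sum_i(u_i-\ED u_i)$.

\step{Step 2.} (A crude entropy bound.) Let
\[
\hat\rho(s,t)^2=\sum_i(u_i(s)-u_i(t))^2,\qquad \Lambda=2+\|H\|_{\Pn,2},
\]
and let $N(r)$ be the least number of sets of $\hat\rho$-diameter at most $r$ that cover $T$. We have
$\sum_iu_i(t)^2\le\Lambda^2$, and $\E\log\Lambda\lesssim\lambda$ by Jensen's inequality. If
$s=(\tilde q,\tilde\alpha)$ and $t=(q,\alpha)$, then
\[
\hat\rho(s,t)\le\Lambda\|s-t\|+\big(\En[\|p\|^2(\varphi(\tilde\alpha)-\varphi(\alpha))^2]\big)^{1/2}.
\]
Apply \ref{A3} with $\epsilon=r/(4\Lambda)$ to the measure whose mass at observation $i$ is
proportional to $\|p_i\|^2$. This covers $\A$ by sets within which the last term is at most $r/2$.
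Intersecting with a cover of $T$ by sets of Euclidean diameter $r/(2\Lambda)$ gives
\begin{equation}\label{eq:crude}
\log N(r)\lesssim\log(2+\Lambda/r)\le\log(2+1/r)+\log\Lambda .
\end{equation}

\step{Step 3.} (Comparison with the Euclidean distance.) Let
$v_i=v_i(s,t)=(u_i(s)-u_i(t))^2\in[0,4\eta^2]$, and define $\Delta\ge0$ by
$\Delta^2=\sup_{s,t}\sum_i(v_i-3\ED v_i)$. By \eqref{eq:var}, for a constant $K$,
\begin{equation}\label{eq:compare}
\hat\rho(s,t)\le\Delta+K\|s-t\|^\gamma\qquad\text{for all }s,t .
\end{equation}
We show that $\lambda\,\E\Delta^2\to0$. Compute $v_i^*$ from a second sample that has the same design
and is conditionally an independent copy of the first. Jensen's inequality lets us replace
$\ED v_i$ by $v_i^*$. Now $v_i-3v_i^*=2(v_i-v_i^*)-(v_i+v_i^*)$, and swapping $v_i$ with $v_i^*$
preserves the joint law. Hence
\[
\E\Delta^2\le\E\sup_{s,t}\sum_i\big\{2\varepsilon_i(v_i-v_i^*)-(v_i+v_i^*)\big\}
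\le2\,\E\sup_{s,t}\sum_i(2\varepsilon_i-1)v_i .
\]

Fix the data, and pick a point in each of the $N(\eta^2/\Lambda)$ covering sets. Moving $s$ and $t$ to
these points changes the vector $(v_i)$ by at most $(2\eta^2/\Lambda)(4\Lambda)=8\eta^2$ in the
$\ell_1$ norm, by the Cauchy--Schwarz inequality. For each pair of points and $\kappa=1/(8\eta^2)$,
the bound $\cosh u\le e^{u^2/2}$ gives
\[
\E_\varepsilon\exp\Big(\kappa\sum_i(2\varepsilon_i-1)v_i\Big)
\le\exp\Big(\sum_i\kappa v_i(2\kappa v_i-1)\Big)\le1 .
\]
Summing over the pairs and using Jensen's inequality,
\[
\E_\varepsilon\sup_{s,t}\sum_i(2\varepsilon_i-1)v_i\le24\eta^2+16\eta^2\log N(\eta^2/\Lambda).
\]
By \eqref{eq:crude}, $\E\Delta^2\lesssim\eta^2(\lambda+\log(1/\eta))$. Since $\eta\lambda\to0$, we get
$\lambda\,\E\Delta^2\lesssim(\eta\lambda)^2+(\eta\lambda)\,\eta\log(1/\eta)\to0$.

\step{Step 4.} (Conclusion.) If $r\ge2\Delta$, then by \eqref{eq:compare} a set of Euclidean diameter
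$(r/2K)^{1/\gamma}$ has $\hat\rho$-diameter at most $r$. So the term $\log\Lambda$ in \eqref{eq:crude}
is needed only at smaller scales:
\[
\log N(r)\lesssim\log(2+1/r)+1\{r<2\Delta\}\log\Lambda .
\]
Apply (F1) given the design, and then (F2) given the data, with radius $\Delta+K\delta^\gamma$. This
yields
\begin{align*}
\E\,\omega(\bar Y_n,\delta)&\lesssim\E\big[I(\Delta+K\delta^\gamma)+\Delta\sqrt{\log\Lambda}\big]\\
&\lesssim I(\E\Delta+K\delta^\gamma)+(\lambda\,\E\Delta^2)^{1/2},
\end{align*}
by the concavity of $I$ and the Cauchy--Schwarz inequality. By Step 3 the right side tends to
$I(K\delta^\gamma)$ as $n\to\infty$, and this tends to zero with $\delta$. \qed

\begin{lemma}[Coupling]\label{lem:couple}
Let $T$ be a compact subset of a Euclidean space, and let $f_n(t)$, $t\in T$, be centered functions of
one observation. Suppose that $\Gn[f_n]$ is asymptotically equicontinuous, that
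$\sup_t\E|f_n(t)|^3=o(\sqrt n)$, and that for some $c>0$
\[
\|f_n(t)\|_{\P,2}\lesssim1,\qquad \rho_2(s,t):=\|f_n(s)-f_n(t)\|_{\P,2}\lesssim\|s-t\|^c .
\]
Then, on an enlarged probability space, there are centered Gaussian processes $Z_n$, with continuous
paths and the covariance of $f_n$, such that $\|\Gn[f_n]-Z_n\|_\infty\to_\P0$. They satisfy
\begin{equation}\label{eq:modulus}
\E\sup_{\rho_2(s,t)\le\delta}|Z_n(s)-Z_n(t)|\lesssim I(\delta),
\end{equation}
and every subsequence has a further subsequence converging weakly in $C(T)$ to a centered Gaussian
process.
\end{lemma}

\noindent\textbf{Proof.} The $\rho_2$-entropy of $T$ at scale $r$ is $\lesssim\log(2+1/r)$. By (F2), a
Gaussian process with the covariance of $f_n$ has a continuous version $Z_n$ satisfying
\eqref{eq:modulus}. With the bounded variances, this makes the laws of $Z_n$ tight in $C(T)$.
Prokhorov's theorem gives the convergent subsequences, and weak limits of centered Gaussian vectors
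are centered Gaussian.

Fix a finite $U\subset T$. Every subsequence has a further one along which the covariance matrix of
$f_n|_U$ converges. Along it, $\Gn[f_n]|_U$ and $Z_n|_U$ have the same normal limit, by (F4). So the
Prokhorov distance between their laws tends to zero. By a diagonal argument, the same holds for finite
$\delta_n$-nets $U_n$, provided $\delta_n\to0$ slowly enough. By (F5) we can realize $Z_n$ so that
$\max_{U_n}|\Gn[f_n]-Z_n|\to_\P0$. Then
\[
\|\Gn[f_n]-Z_n\|_\infty\le\max_{U_n}|\Gn[f_n]-Z_n|+\omega(\Gn[f_n],\delta_n)+\omega(Z_n,\delta_n)\to_\P0 .
\qed
\]

\subsection{The Role of the Envelope Condition}

\begin{remark}\label{com:examples}
We justify the two negative claims in Section~\ref{sec:discussion}. Let $d=1$, $\A=[0,1]$ and
$\theta_\ell=R_\ell=0$, and let $x=z$ be uniform on $[1,2]$. Let $U$ be uniform on $[0,1]$ and
$\varepsilon$ a random sign, with $x,U,\varepsilon$ independent. For a function $F=F(x)\ge1$, set
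\[
\varphi_\ell(\alpha)=\varepsilon F\,1\{|U-\alpha|\le F^{-8}\}.
\]
These scores are a fixed function times the indicators of a VC class. Given $x$, they have fourth
moments at most $2$, and their increments have fourth moments at most $3|\alpha-\tilde\alpha|^{1/2}$.
At $q=1$ we have $h_k=a'p\,\varphi_1(\alpha)$, where $a'=\Sigma\,\E[zp']J^{-1}$. For independent
symmetric processes $X_i$, L\'evy's inequality states that
$\P(\max_i\|X_i\|_\infty>u)\le2\P(\|\sum_iX_i\|_\infty>u)$ (van der Vaart and Wellner, 1996,
Proposition A.1.2). So $\Gn[h_k]$ is unbounded in probability, and the conclusion of
Theorem~\ref{thm:main} fails, whenever $\max_i|a'p_i|F_i/\sqrt n\to_\P\infty$.

For (b), take $k=1$, $J=1$, $p=(x-1)^{-1/5}$ and $F=(x-1)^{-2/5}$. Then $\E p^4$ and $\E F^2$ are
finite, but $\max_i|a'p_i|F_i$ has order $n^{3/5}$.

For (c), take $k=\lfloor n^{1/10}\rfloor$, $p=(1,\,k^{9/2}1\{x<1+k^{-9}\},\,0,\dots,0)'$ and
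$F=(x-1)^{-1/10}$, and let $J$ swap the first two coordinates. Then $\|\E[pp']\|\le2$ and C4 holds with
$m=1$, but $\max_i|a'p_i|F_i$ has order $n^{11/20}$.
\end{remark}

\subsection{Auxiliary Results}\label{sec:facts}

\step{(F1)} \emph{Symmetrization} (van der Vaart and Wellner, 1996, Lemma 2.3.6). For independent
processes $X_i$ with finite means,
$\E\sup|\sum_i(X_i-\E X_i)|\le2\,\E\sup|\sum_i\varepsilon_iX_i|$.

\step{(F2)} \emph{Dudley's bound} (van der Vaart and Wellner, 1996, Corollary 2.2.8). Let $Z$ be a
centered Gaussian process, or a sum $\sum_i\varepsilon_iu_i$ with nonrandom functions $u_i$. Suppose that
$\E(Z(s)-Z(t))^2\le\rho(s,t)^2$ for a pseudo-metric $\rho$, and that $N(r)$ sets of $\rho$-diameter at
most $r$ cover the index set. Then a separable version of $Z$ satisfies
\[
\E\sup_{\rho(s,t)\le\delta}|Z(s)-Z(t)|\lesssim\int_0^\delta\sqrt{\log2N(r)}\,dr
\]
with a universal constant. If the integral is finite, its paths are uniformly $\rho$-continuous.

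\step{(F3)} \emph{Matrix Chernoff bound} (Tropp, 2015, Theorem 5.1.1). If $Q_i$ are independent positive
semidefinite $k\times k$ matrices with $\|Q_i\|\le B$, then
$\E\|\sum_iQ_i\|\le2\|\sum_i\E Q_i\|+B\log k$. This plays the part of the matrix law of large numbers that
CCMS derive from Rudelson (1999).

\step{(F4)} \emph{Lyapunov's theorem.} Let $X_{n1},\dots,X_{nn}$ be independent centered vectors of fixed
dimension. If $\sum_i\var X_{ni}\to V$ and $\sum_i\E\|X_{ni}\|^3\to0$, then $\sum_iX_{ni}$ converges in
law to $N(0,V)$.

\step{(F5)} \emph{Strassen's theorem} (Dudley, 2002, Theorem 11.6.2), combined with the transfer theorem
(Kallenberg, 2002, Theorem 6.10). Let $X$ be a random vector indexed by a finite set $U\subset T$, and let
$Z$ be a random element of $C(T)$. Suppose that the laws of $X$ and $Z|_U$ are at Prokhorov distance less
than $\epsilon$ for the maximum norm. Then, after adjoining an independent uniform variable to the space
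carrying $X$, one can define on it a copy of $Z$ with $\P(\max_U|X-Z|>\epsilon)\le\epsilon$.

\begin{thebibliography}{99}

\bibitem{BCCF} Belloni, A., V. Chernozhukov, D. Chetverikov and I. Fern\'andez-Val (2019):
``Conditional quantile processes based on series or many regressors,'' \emph{Journal of Econometrics},
213, 4--29.

\bibitem{BM} Beresteanu, A. and F. Molinari (2008): ``Asymptotic properties for a class of partially
identified models,'' \emph{Econometrica}, 76, 763--814.

\bibitem{BMM} Bontemps, C., T. Magnac and E. Maurin (2012): ``Set identified linear models,''
\emph{Econometrica}, 80, 1129--1155.

\bibitem{CCMS} Chandrasekhar, A., V. Chernozhukov, F. Molinari and P. Schrimpf (2012): ``Inference for
best linear approximations to set identified functions,'' arXiv:1212.5627.

\bibitem{CCMS19} Chandrasekhar, A., V. Chernozhukov, F. Molinari and P. Schrimpf (2019): ``Best linear
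approximations to set identified functions: with an application to the gender wage gap,'' NBER Working
Paper 25593.

\bibitem{CVC} Chao, S.-K., S. Volgushev and G. Cheng (2017): ``Quantile processes for semi and
nonparametric regression,'' \emph{Electronic Journal of Statistics}, 11, 3272--3331.

\bibitem{Dudley} Dudley, R. M. (2002): \emph{Real Analysis and Probability}. Cambridge University Press.

\bibitem{DP} Dudley, R. M. and W. Philipp (1983): ``Invariance principles for sums of Banach space valued
random elements and empirical processes,'' \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte
Gebiete}, 62, 509--552.

\bibitem{GZ} Gin\'e, E. and J. Zinn (1984): ``Some limit theorems for empirical processes,'' \emph{Annals of
Probability}, 12, 929--989.

\bibitem{Kaido} Kaido, H. (2017): ``Asymptotically efficient estimation of weighted average derivatives with
an interval censored variable,'' \emph{Econometric Theory}, 33, 1218--1241.

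\bibitem{Kallenberg} Kallenberg, O. (2002): \emph{Foundations of Modern Probability}, 2nd ed. Springer.

\bibitem{LRS} Liang, T., A. Rakhlin and K. Sridharan (2015): ``Learning with square loss: localization
through offset Rademacher complexity,'' \emph{Conference on Learning Theory}; arXiv:1502.06134.

\bibitem{Newey} Newey, W. K. (1991): ``Uniform convergence in probability and stochastic equicontinuity,''
\emph{Econometrica}, 59, 1161--1167.

\bibitem{Rudelson} Rudelson, M. (1999): ``Random vectors in the isotropic position,'' \emph{Journal of
Functional Analysis}, 164, 60--72.

\bibitem{Semenova} Semenova, V. (2023): ``Debiased machine learning of set-identified linear models,''
\emph{Journal of Econometrics}, 235, 1725--1746.

\bibitem{Tropp} Tropp, J. A. (2015): ``An introduction to matrix concentration inequalities,''
\emph{Foundations and Trends in Machine Learning}, 8, 1--230.

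\bibitem{VW} van der Vaart, A. W. and J. A. Wellner (1996): \emph{Weak Convergence and Empirical Processes}.
Springer.

\end{thebibliography}

\end{document}
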